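# Electrons and Phonons at Positive Density: The Quantum Correction to the Classical Energy in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider lattice fermions coupled linearly to a quantized phonon field, as in the models of Fröhlich and Holstein. In the semiclassical limit, taken after the thermodynamic limit, we prove that the subleading term in the ground state energy per site is the smallest phonon zero-point energy of a classical ground state. The result holds in every dimension and at every coupling strength. It requires neither a spectral gap nor any knowledge of the classical ground states. For dispersionless phonons we also prove that the phonon density of states of the exact ground state converges to that of the harmonic theory.

## 1. Introduction and Main Results

For a single electron in a polar crystal, strong coupling is a semiclassical limit for the phonon field. The ground state energy of the Fröhlich Hamiltonian converges to the minimum $e^{\rm Pek}$ of Pekar's classical functional [8, 16], and the next term is the zero-point energy of its Hessian $H^{\rm Pek}$:
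$$E_\alpha=e^{\rm Pek}-\frac1{2\alpha^2}\operatorname{Tr}\Big[1-\sqrt{H^{\rm Pek}}\Big]+o(\alpha^{-2}).\tag{1.1}$$
For confined systems this was proved in [11, 9]. On $\mathbb R^3$ the lower bound is due to Brooks and Seiringer [7], and the upper bound is contained in [19]. The effective mass [6] and the excited eigenvalues [18] have since been determined as well. These refinements of Pekar's asymptotics concern one electron. They use the gap above the electronic ground state, and the uniqueness and non-degeneracy of the classical minimizer up to symmetries.

In the theory of solids, the approximation behind (1.1) is applied to a positive density of electrons, where none of these properties can be taken for granted. For metals it goes back to Fröhlich [12] and Migdal [17]. We justify it here for lattice models in the thermodynamic limit.

Let $\Lambda$ be a set of $V$ sites, and let $h$ be a Hermitian matrix on $\ell^2(\Lambda;\mathbb C^n)$ which includes the chemical potential. The phonon field is $\varphi\in\mathbb R^I$, where $I$ is a finite set of modes. The mode $a$ couples to the electrons through a Hermitian matrix $v_a$, and we write $v(u):=\sum_au_av_a$ and $h_\varphi:=h+v(\varphi)$. On the tensor product of $L^2(\mathbb R^I)$ with the fermionic Fock space we define
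$$\mathbb H:=\mathrm d\Gamma(h_\varphi)+|\varphi|^2-\hbar^2\,\nabla\cdot\Omega^2\nabla,\qquad E:=\inf\sigma(\mathbb H).\tag{1.2}$$
Here $\Omega\ge0$ is a real symmetric matrix, and the free phonon energies are the eigenvalues of $2\hbar\Omega$. We denote by $\mathbb 1_x$ the projection onto the site $x$.

**Assumption 1.1.** There is a constant $R\geq1$ with the following properties.

1. We have $n\le R$, $\|\Omega\|\le R$ and $\|v_a\|\le R$.
2. Each $v_a$ acts on a non-empty set $\Lambda_a$ of at most $R$ sites, and each site belongs to at most $R$ of these sets.
3. For each site $x$ there is a mode $a(x)$ with $v_{a(x)}\ge R^{-1}\mathbb 1_x$.

The last condition says that some phonon couples to the electron density. The other modes may, for instance, modulate the hopping. The Holstein model [14] is the case $I=\Lambda$, $v_x=g\mathbb 1_x$ with $g>0$, and $\Omega=1$. If instead $\Omega$ has a symbol $\omega(k)\sim|k|$, one obtains the lattice version of Fröhlich's Hamiltonian for a metal.

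Dropping the kinetic energy of the field leads to the Pekar functional
$$\mathcal F(\varphi):=\min_{0\le\gamma\le1}\mathcal E(\varphi,\gamma)=|\varphi|^2-\operatorname{Tr}(h_\varphi)_-,\qquad \mathcal E(\varphi,\gamma):=|\varphi|^2+\operatorname{Tr}h_\varphi\gamma .$$

For the thermodynamic limit we take $\Lambda=(\mathbb Z/L\mathbb Z)^d$ and $I=\Lambda\times\{1,\dots,m\}$. We assume that $h$ is translation-invariant and of finite range, that the $v_{(x,i)}$ are the translates of fixed finitely supported matrices, and that $\Omega$ is a convolution with a continuous symbol $\omega(k)\geq 0$. We call this the *translation-invariant setting*.

Put $b:=\max_a\operatorname{Tr}|v_a|$. Every minimizer of $\mathcal F$ satisfies $\|\varphi\|_\infty\le b$, see (2.3). For a translation-invariant probability measure $P$ on $\mathcal X:=[-b,b]^{\mathbb Z^d\times\{1,\dots,m\}}$, let $\tau_P[O]:=\int\operatorname{Tr}[\mathbb 1_0O(\varphi)]\,\mathrm dP$ be the trace per site, and define
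$$e(P):=\int\sum_{i=1}^m\varphi_{(0,i)}^2\,\mathrm dP-\tau_P[(h_\varphi)_-],\qquad e^{\rm Pek}:=\min_Pe(P).$$
The minimizers form the set $\mathcal G$ of *classical ground states*. Second order perturbation theory suggests the Hessian $H^{\rm Pek}(\varphi):=1-K(\varphi)$, where
$$\langle u,K(\varphi)u\rangle:=\int_0^\infty\big\|e^{-r|h_\varphi|/2}\,\mathbb 1(h_\varphi>0)\,v(u)\,\mathbb 1(h_\varphi<0)\,e^{-r|h_\varphi|/2}\big\|_{\rm HS}^2\,\mathrm dr .$$
Without a gap this integral could diverge. We show in Lemma 6.2 that $0\le K\le1$ almost surely for every $P\in\mathcal G$, so that
$$z(P):=\tau_P\big[(\Omega H^{\rm Pek}\Omega)^{1/2}\big]$$
is well defined. Our main result is the following.

**Theorem 1.2.** *In the translation-invariant setting and under Assumption 1.1, the function $z$ attains its minimum on $\mathcal G$, and*
$$\lim_{\hbar\to0}\ \limsup_{L\to\infty}\ \frac1\hbar\,\Big|\frac E{L^d}-e^{\rm Pek}-\hbar\min_{P\in\mathcal G}z(P)\Big|=0 .$$

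To compare with (1.1), let $\Omega=1$, put $\hbar=\frac1{2\alpha^2}$, and subtract the vacuum energy $m\hbar$ per site. The energy per site is then
$$e^{\rm Pek}-\frac1{2\alpha^2}\max_{P\in\mathcal G}\tau_P\Big[1-\sqrt{H^{\rm Pek}}\Big]+o(\alpha^{-2}).$$
The classical ground states may be metallic or insulating, periodic or not, and arbitrarily degenerate.

The proof rests on a finite volume estimate that needs no translation invariance. Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. In an eigenbasis of $h_\varphi$, with eigenvalues $\varepsilon_i$, define for $0<\delta\le1$
$$\langle u,K_\delta(\varphi)u\rangle:=\sum_{i,j}c_{ij}\frac{|v(u)_{ij}|^2}{\varepsilon_i-\varepsilon_j},\qquad c_{ij}:=\chi(\varepsilon_i/\delta)\,\chi(-\varepsilon_j/\delta),$$
$$H_\delta(\varphi):=1-K_\delta(\varphi),\qquad \mathcal Z_\delta(\varphi):=\operatorname{Tr}\big(\Omega\,H_\delta(\varphi)_+\,\Omega\big)^{1/2}.$$

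**Theorem 1.3.** *Let Assumption 1.1 hold, and let $0<\hbar\le1$ and $\delta=\hbar^{1/6}$. Then*
$$\Big|E-\min_\varphi\big\{\mathcal F(\varphi)+\hbar\,\mathcal Z_\delta(\varphi)\big\}\Big|\le C\,\hbar^{1+\frac1{48}}\,V,$$
*where $C$ depends only on $R$ and $\chi$. In particular, $C$ is independent of $\Lambda$ and of the matrix $h$.*

The Hessian also determines the vibrational spectrum. Let $\Omega=1$, and let $\Psi$ be a normalized ground state of $\mathbb H$ that is an eigenvector of the translations. With $\mathbb W:=(\mathbb H-E)/(2\hbar)$, its phonon density of states is the measure $\mu_\Psi$ of total mass $m$ given by
$$\int\psi\,\mathrm d\mu_\Psi:=\frac2\hbar\sum_{i=1}^m\big\langle\varphi_{(0,i)}\Psi,\ \mathbb W\psi(\mathbb W)\,\varphi_{(0,i)}\Psi\big\rangle .$$

**Theorem 1.4.** *In the setting of Theorem 1.2 let $\Omega=1$, and let $\Psi_j$ be such ground states with $\hbar_j\to0$ and $L_j\to\infty$. Along a subsequence, the distribution of $\varphi$ in $\Psi_j$ converges weakly to some $P\in\mathcal G$, and*
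$$\int\psi\,\mathrm d\mu_{\Psi_j}\longrightarrow\tau_P\Big[\psi\Big(\sqrt{H^{\rm Pek}}\Big)\Big]$$
*for all bounded continuous $\psi$. Moreover, there is a function $L_0$ such that $P$ minimizes $z$ on $\mathcal G$ whenever $L_j\ge L_0(\hbar_j)$.*

For a weakly coupled metal the answer is explicit. Let $m=1$ and $v_x=g\mathbb 1_x$. Let $\varepsilon$ be a real even trigonometric polynomial, and define the density and the Lindhard function
$$\rho_0:=n\int_{\varepsilon<0}\frac{\mathrm dp}{(2\pi)^d},\qquad \Xi(k):=n\int\frac{\mathbb 1(\varepsilon(p)<0<\varepsilon(p+k))}{\varepsilon(p+k)-\varepsilon(p)}\frac{\mathrm dp}{(2\pi)^d}.$$
We take $h=\varepsilon(-i\nabla)+g^2\rho_0/2$. The constant compensates the shift of the chemical potential caused by the field.

**Corollary 1.5.** *Suppose that $\Xi$ is bounded and that $|\{|\varepsilon|\le t\}|\le Ct$ for all $t>0$. For all sufficiently small $g>0$, the only classical ground state is the constant field $-g\rho_0/2$, and*
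$$\min_{\mathcal G}z=\int\omega(k)\sqrt{1-g^2\,\Xi(k)}\ \frac{\mathrm dk}{(2\pi)^d}.$$

The integrand is Migdal's renormalized phonon dispersion. The hypotheses hold, for example, for nearest-neighbor hopping at low density in $d\ge3$.

The classical ground states are understood only in special situations. At half filling they have period two [15]. Local minimizers have been constructed at strong coupling [1], and for weakly coupled chains at rational density [3]. The competition between metallic and polaronic states is still discussed in the physics literature [21]. The harmonic approximation uniformly in the number of degrees of freedom was studied in [13] for smooth potentials with a single non-degenerate well, whereas $\mathcal F$ is in general neither convex nor differentiable. The selection in Theorem 1.4 is an instance of "order by disorder"; see [4] for a rigorous thermal version. We are not aware of an earlier derivation of the zero-point energy of a metal in the thermodynamic limit.

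Two restrictions should be noted. Our electrons live on a lattice, so our results do not contain (1.1). They interact through the phonons only, and we do not treat a direct Coulomb repulsion. The exponent $\frac1{48}$ has not been optimized.

**Proof strategy.** The main difficulty is the lower bound. The energy above $\min\mathcal F$ is of order $\hbar V$, so the field cannot be localized near a minimizer as in [7]. We use only *upper* bounds on $\mathcal F$, together with the fact that $\mathcal F$ cannot drop below its minimum.

First, a field of low energy cannot have many electronic states near the Fermi level. Otherwise one could fill or empty these states, relax the field, and end up below $\min\mathcal F$. This is a quantitative Jahn–Teller argument, related to the absence of unfilled shells in [2], and it replaces the spectral gap.

Second, we add to $\varphi$ an independent noise slightly weaker than the zero-point fluctuations. The first step implies that linear response theory is correct on average for this perturbation.

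Third, we displace the perturbed field along the logarithmic gradient of its own probability density. The second order cost of this displacement is at most the kinetic energy, and its first order gain is the zero-point energy. The sum of kinetic and potential energy must therefore exceed $\min\mathcal F$ by at least this gain. The representation of the logarithmic gradient as a conditional expectation comes from information theory [5], and displacements along it are familiar from optimal transport [20].

**Outline.** Section 2 contains the upper bounds on $\mathcal F$. Sections 3 and 4 carry out the first two steps, and Section 5 proves Theorem 1.3. Theorem 1.2 and Corollary 1.5 are proved in Section 6, and Theorem 1.4 in Section 7. Appendix A contains two matrix inequalities.

## 2. Properties of the Pekar Functional

In this section we derive a one-sided Taylor expansion of $\mathcal F$ that is valid at every point. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $R$ and $\chi$. Both Schatten norms and $\ell^p$ norms are denoted by $\|\cdot\|_p$. Note that $|I|\le RV$.

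Define $\rho_a(T):=\operatorname{Tr}v_aT$. Since $\pm v(u)\le R\sum_a|u_a|\mathbb 1_{\Lambda_a}$, we have
$$\|v(u)\|_p\lesssim\|u\|_p\quad(1\le p\le\infty),\qquad|\rho(T)|\lesssim\|T\|_2,\qquad\sum_av_a^2\lesssim1.\tag{2.1}$$
We put $\mathcal F_{\min}:=\min\mathcal F$ and
$$\gamma_\varphi:=\mathbb 1(h_\varphi<0),\qquad f(\varphi):=\varphi+\tfrac12\rho(\gamma_\varphi),\qquad\Delta(\varphi):=\mathcal F(\varphi)-\mathcal F_{\min}.$$
Completing the square in $\varphi$ gives, for all $0\le\gamma\le1$,
$$\big|\varphi+\tfrac12\rho(\gamma)\big|^2=\mathcal E(\varphi,\gamma)-\mathcal E\big(-\tfrac12\rho(\gamma),\gamma\big)\le\mathcal E(\varphi,\gamma)-\mathcal F_{\min}.\tag{2.2}$$
In particular, the relaxed field $\tilde\varphi:=-\frac12\rho(\gamma_\varphi)$ satisfies
$$\|\tilde\varphi\|_\infty\le b,\qquad\mathcal F(\tilde\varphi)\le\mathcal F(\varphi),\qquad|\varphi-\tilde\varphi|^2=|f(\varphi)|^2\le\Delta(\varphi).\tag{2.3}$$
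Using $\gamma_\varphi$ as a trial state, we also obtain
$$\mathcal F(\varphi+u)\le\mathcal F(\varphi)+2f(\varphi)\cdot u+|u|^2.\tag{2.4}$$

To improve on (2.4), let $e_r^\pm(t):=\chi(\pm t/\delta)e^{-r|t|}$ and
$$\mathcal R(X):=\int_0^\infty e_r^+(h_\varphi)\,X\,e_r^-(h_\varphi)\,\mathrm dr .$$
Then $\mathcal R(X)_{ij}=c_{ij}X_{ij}/(\varepsilon_i-\varepsilon_j)$ and $\|\mathcal R(X)\|_p\le\delta^{-1}\|X\|_p$. Furthermore $\langle w,K_\delta u\rangle=\operatorname{Re}\operatorname{Tr}[v(w)\mathcal R(v(u))]$. For anti-Hermitian $S$ we define
$$q_\varphi(u,S):=|u|^2+\operatorname{Tr}\gamma_\varphi\Big([v(u),S]+\tfrac12[[h_\varphi,S],S]\Big).$$

**Lemma 2.1.** *Let $S(u):=\mathcal R(v(u))^*-\mathcal R(v(u))$. Then $q_\varphi(u,S(u))\le\langle u,H_\delta(\varphi)u\rangle$, and*
$$\mathcal F(\varphi+u)\le\mathcal E\big(\varphi+u,e^{S(u)}\gamma_\varphi e^{-S(u)}\big)\le\mathcal F(\varphi)+2f(\varphi)\cdot u+\langle u,H_\delta(\varphi)u\rangle+C\delta^{-2}\|u\|_3^3 .$$

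*Proof.* Write $v=v(u)$, $T=\mathcal R(v)$ and $S=T^*-T$. We have $[S,\gamma_\varphi]=-(T+T^*)$ and $[h_\varphi,S]=-(w+w^*)$, where $w:=\chi(h_\varphi/\delta)\,v\,\chi(-h_\varphi/\delta)$. Hence
$$q_\varphi(u,S)=|u|^2-\sum_{i,j}(2c_{ij}-c_{ij}^2)\frac{|v_{ij}|^2}{\varepsilon_i-\varepsilon_j},$$
and the first claim follows from $0\le c_{ij}\le1$.

Now expand $e^{-S}h_\varphi e^S$ to second order and $e^{-S}ve^S$ to first order in $S$. Since $\operatorname{Tr}\gamma_\varphi[h_\varphi,S]=0$, the energy equals $\mathcal F(\varphi)+2f(\varphi)\cdot u+q_\varphi(u,S)$ up to a remainder bounded by
$$\|[[w+w^*,S],S]\|_1+\|[[v,S],S]\|_1\lesssim\|v\|_3\|S\|_3^2\lesssim\delta^{-2}\|u\|_3^3 .\qquad\square$$

**Lemma 2.2.** *For all $\varphi,\varphi'$,*
$$\|K_\delta(\varphi)-K_\delta(\varphi')\|\lesssim\delta^{-2}\|\varphi-\varphi'\|_\infty,\qquad|\mathcal Z_\delta(\varphi)-\mathcal Z_\delta(\varphi')|\lesssim\delta^{-1}V^{3/4}|\varphi-\varphi'|^{1/2}.$$

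*Proof.* The derivative of $t\mapsto\chi(t)e^{-st}$ has $H^1$ norm $\lesssim(1+s)^2e^{-s}$. Lemma A.1 and scaling therefore give
$$\|e_r^\pm(h_\varphi)-e_r^\pm(h_{\varphi'})\|_p\lesssim\delta^{-1}(1+\delta r)^2e^{-\delta r}\|\varphi-\varphi'\|_p .$$
By (2.1), the matrix $(\operatorname{Tr}v_aXv_{a'}Y)_{a,a'}$ has operator norm $\lesssim\|X\|\|Y\|$. Its squared Hilbert–Schmidt norm is
$$\lesssim\sum_{a'}\|Xv_{a'}Y\|_2^2\lesssim\min\big\{\|X\|_2^2\|Y\|^2,\ \|X\|^2\|Y\|_2^2\big\}.$$
Integrating over $r$ yields $\|K_\delta(\varphi)-K_\delta(\varphi')\|_p\lesssim\delta^{-2}\|\varphi-\varphi'\|_p$ for $p=2$ and $p=\infty$. The second claim follows from Lemma A.2. $\square$

## 3. States near the Fermi Level

We now show that low classical energy controls the small denominators in $K_\delta$. Let $\Pi_t:=\mathbb 1(|h_\varphi|\le t)$, and let $\pi_t(x):=\operatorname{Tr}\mathbb 1_x\Pi_t$ be its density.

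**Lemma 3.1.** *For all $\varphi$ and $t>0$,*
$$\sum_x\pi_t(x)^2\lesssim t^2V+\Delta(\varphi),\qquad\operatorname{Tr}\Pi_t\lesssim tV+\sqrt{V\Delta(\varphi)} .$$

*Proof.* Let $\Pi^+:=\mathbb 1(0\le h_\varphi\le t)$ and $\Pi^-:=\mathbb 1(-t\le h_\varphi<0)$, with densities $\pi^\pm$. The projections $\gamma^\pm:=\gamma_\varphi\pm\Pi^\pm$ satisfy $\mathcal E(\varphi,\gamma^\pm)\le\mathcal F(\varphi)+t\operatorname{Tr}\Pi^\pm$. Applying (2.2) to $\gamma^\pm$ and to $\gamma_\varphi$, we find
$$|\rho(\Pi^\pm)|^2\lesssim\Delta+t\operatorname{Tr}\Pi^\pm\le\Delta+t\sqrt V\,|\pi^\pm| .$$
By Assumption 1.1 we have $\pi^\pm(x)\le R\rho_{a(x)}(\Pi^\pm)$, and the map $x\mapsto a(x)$ is at most $R$-to-one. Thus $|\pi^\pm|\lesssim|\rho(\Pi^\pm)|$, which proves the first bound. The second follows by the Cauchy–Schwarz inequality. $\square$

In an eigenbasis of $h_\varphi$ we define, for $\eta>0$,
$$w_{ij}:=\sum_a|(v_a)_{ij}|^2,\qquad D_{ij}:=\max\{|\varepsilon_i|,\eta\}+\max\{|\varepsilon_j|,\eta\}.$$
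Let $\mathcal W_\delta$ be the set of pairs $(i,j)$ with $\min\{|\varepsilon_i|,|\varepsilon_j|\}\le2\delta$.

**Lemma 3.2.** *For $0<\eta\le\delta\le1$,*
$$\sum_{i,j}\frac{w_{ij}}{D_{ij}}\lesssim V+\frac\Delta\eta,\qquad\sum_{(i,j)\in\mathcal W_\delta}\frac{w_{ij}}{D_{ij}}\lesssim\sqrt\delta\,V+\sqrt{\frac{V\Delta}\delta}+\frac\Delta\eta .$$

*Proof.* From $\pm v_a\le R\mathbb 1_{\Lambda_a}$ we get $\|\Pi_tv_a\Pi_t\|_2\le\|\Pi_tv_a\Pi_t\|_1\le R\sum_{x\in\Lambda_a}\pi_t(x)$. Lemma 3.1 then gives
$$M(t):=\sum_{|\varepsilon_i|,|\varepsilon_j|\le t}w_{ij}\lesssim t^2V+\Delta .$$
Since $D_{ij}\ge\max\{|\varepsilon_i|,|\varepsilon_j|,\eta\}$, it follows for $s\ge\eta$ that
$$\sum_{|\varepsilon_i|,|\varepsilon_j|\le s}\frac{w_{ij}}{D_{ij}}\le\frac{M(s)}s+\int_\eta^s\frac{M(t)}{t^2}\,\mathrm dt\lesssim sV+\frac\Delta\eta .$$
For all other pairs $D_{ij}\ge s$, and $\sum_jw_{ij}\lesssim1$ by (2.1). These pairs contribute $\lesssim V/s$ to the first sum and $\lesssim s^{-1}\operatorname{Tr}\Pi_{2\delta}$ to the second. We choose $s=1$ and $s=\sqrt\delta$, respectively. $\square$

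We say that a random field $\varphi$ has *low energy* if $\mathbb E\,\Delta(\varphi)\lesssim\hbar V$.

**Corollary 3.3.** *If $\varphi$ has low energy and $\hbar^{1/2}\le\delta\le\delta'\le1$, then $\mathbb E\,|\mathcal Z_\delta(\varphi)-\mathcal Z_{\delta'}(\varphi)|\lesssim(\delta')^{1/8}V$.*

*Proof.* The matrix $K_\delta-K_{\delta'}$ is non-negative, and only pairs in $\mathcal W_{\delta'}$ with $|\varepsilon_i|,|\varepsilon_j|\ge\delta$ contribute to it. Lemma 3.2 with $\eta=\delta$ gives $\mathbb E\operatorname{Tr}(K_\delta-K_{\delta'})\lesssim\sqrt{\delta'}\,V$. Now apply Lemma A.2. $\square$

## 4. Linear Response without a Gap

This section determines the response of the electrons to a weak random perturbation of the field. Here and in Section 5 we fix
$$\delta:=\hbar^{1/6},\qquad\sigma^2:=\hbar^{49/48},\qquad\eta:=\hbar^{3/4},\qquad\kappa:=\hbar^{1/24}.$$
Let $(\xi_a)_{a\in I}$ be independent random variables with density $p(s)\propto(1-s^2)^4$ on $[-1,1]$, and put $\zeta_a:=-p'(\xi_a)/p(\xi_a)$. Then
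$$\mathbb E\xi_a=\mathbb E\zeta_a=0,\qquad\mathbb E\,\zeta_a\xi_{a'}=\delta_{aa'},\qquad\mathbb E\zeta_a^4<\infty .$$
By independence, $\mathbb E|(B\zeta)_a|^4\lesssim\|B\|^4$ for every matrix $B$, and the same holds for $\xi$.

**Proposition 4.1.** *Let $\varphi$ have low energy and be independent of $\xi$, and put $\varphi':=\varphi+\sigma\xi$. For every measurable family of real matrices with $\|B(\varphi)\|\le1$,*
$$\Big|\mathbb E\big[B(\varphi)\zeta\cdot f(\varphi')\big]-\sigma\,\mathbb E\operatorname{Tr}\big[H_\delta(\varphi)B(\varphi)\big]\Big|\lesssim\sigma\hbar^{1/24}V .$$

*Proof.* Let $Q:=\gamma_{\varphi'}-\gamma_\varphi$, $X:=v(B\zeta)$ and $Y:=v(\xi)$. We have $f(\varphi')=f(\varphi)+\sigma\xi+\frac12\rho(Q)$ and $\mathbb E[B\zeta\cdot f(\varphi)]=0$. It is therefore enough to prove
$$\mathbb E\operatorname{Tr}XQ=-2\sigma\,\mathbb E\operatorname{Tr}K_\delta B+O(\sigma\hbar^{1/24}V).\tag{4.1}$$
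All matrix elements refer to an eigenbasis of $h_\varphi$. Conditionally on $\varphi$, we have
$$\mathbb E_\xi|X_{ij}|^2+\mathbb E_\xi|Y_{ij}|^2\lesssim w_{ij},\qquad\mathbb E_\xi\big(\|X\|_2^2+\|X\|_4^4\big)\lesssim V,\qquad\|Y\|\lesssim1.\tag{4.2}$$

*Step 1: an a priori bound.* Since $\gamma_\varphi$ and $\gamma_{\varphi'}$ are projections,
$$\gamma_\varphi^\perp Q\gamma_\varphi^\perp=\gamma_\varphi^\perp Q^2\gamma_\varphi^\perp,\qquad\gamma_\varphi Q\gamma_\varphi=-\gamma_\varphi Q^2\gamma_\varphi .\tag{4.3}$$
Thus $\operatorname{Tr}h_\varphi Q=\operatorname{Tr}|h_\varphi|Q^2$. On the other hand $\operatorname{Tr}(h_\varphi+\sigma Y)Q\le0$, because $\gamma_{\varphi'}$ is a minimizer. Using $Q^2\le1$, we obtain for $\|Q\|_D^2:=\sum_{i,j}D_{ij}|Q_{ij}|^2$ that
$$\|Q\|_D^2\le2\operatorname{Tr}|h_\varphi|Q^2+2\eta\operatorname{Tr}\Pi_\eta\le2\sigma\Big(\sum_{i,j}\frac{|Y_{ij}|^2}{D_{ij}}\Big)^{1/2}\|Q\|_D+2\eta\operatorname{Tr}\Pi_\eta .$$
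Lemmas 3.1 and 3.2 now give
$$\mathbb E\|Q\|_D^2\lesssim\sigma^2V+\eta\sqrt\hbar\,V\lesssim\sigma^2V,\qquad\mathbb E\|Q\|_2^2\lesssim\sqrt\hbar\,V.\tag{4.4}$$
For the second bound we used $\|Q\|_2^2\le\operatorname{Tr}\Pi_t+t^{-1}\|Q\|_D^2$ with $t=\sqrt\hbar$.

*Step 2: decomposition.* Write $Q=Q_1+Q_2+Q_3$, where
$$(Q_1)_{ij}:=(c_{ij}+c_{ji})Q_{ij},\qquad Q_2:=\sum_\pm\mathbb 1(\pm h_\varphi>2\delta)\,Q\,\mathbb 1(\pm h_\varphi>2\delta).$$
The matrix $Q_3$ is supported in $\mathcal W_\delta$, and $|(Q_3)_{ij}|\le|Q_{ij}|$. By (4.2), (4.4) and Lemma 3.2,
$$\mathbb E|\operatorname{Tr}XQ_3|\lesssim\Big(\mathbb E\sum_{\mathcal W_\delta}\frac{w_{ij}}{D_{ij}}\Big)^{1/2}\big(\mathbb E\|Q\|_D^2\big)^{1/2}\lesssim\delta^{1/4}\sigma V=\sigma\hbar^{1/24}V .$$
By (4.3) we have $\|Q_2\|_1\le\delta^{-1}\|Q\|_D^2$, and clearly $\|Q_2\|\le1$. Hence
$$\mathbb E|\operatorname{Tr}XQ_2|\le\mathbb E\big[\|X\|_4\|Q_2\|_1^{3/4}\big]\lesssim(\sigma^2/\delta)^{3/4}V\le\sigma\hbar^{1/8}V .$$

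*Step 3: the main term.* We have $Q_1=T+T^*$ with $T=\mathcal R([h_\varphi,Q])$. The identity $[h_\varphi+\sigma Y,\gamma_{\varphi'}]=0$ implies
$$T=-\sigma\mathcal R(Y)-\sigma\mathcal R([Y,Q]).$$
The first term contributes $-2\sigma\,\mathbb E\langle B\zeta,K_\delta\xi\rangle=-2\sigma\,\mathbb E\operatorname{Tr}K_\delta B$ to $\mathbb E\operatorname{Tr}XQ_1$. The contribution of the second is
$$\lesssim\sigma\delta^{-1}\,\mathbb E\big[\|X\|_2\|Q\|_2\big]\lesssim\sigma\delta^{-1}\hbar^{1/4}V=\sigma\hbar^{1/12}V .$$
This proves (4.1). $\square$

## 5. Proof of Theorem 1.3

We begin with the upper bound. Fix $\varphi$ and write $H=H_\delta(\varphi)$. We may assume that $\Omega$ is invertible, since replacing $\Omega^2$ by $\Omega^2+s$ increases $\mathbb H$, and we can let $s\to0$ at the end.

Let $G(u)$ be the normalized positive ground state of $-\hbar^2\nabla\cdot\Omega^2\nabla+\langle u,(H_++\kappa)u\rangle$, and put $W_\kappa:=(\Omega(H_++\kappa)\Omega)^{1/2}\ge\sqrt\kappa\,\Omega$. The energy of $G$ is
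$$\hbar\operatorname{Tr}W_\kappa=\hbar\,\|(H_++\kappa)^{1/2}\Omega\|_1\le\hbar\mathcal Z_\delta(\varphi)+C\hbar\sqrt\kappa\,V .$$
The centered Gaussian density $G^2$ has covariance $\frac\hbar2\Omega W_\kappa^{-1}\Omega\lesssim\hbar\kappa^{-1/2}$.

Let $\Phi_0$ be the Slater determinant belonging to $\gamma_\varphi$. As a trial state we take
$$\Psi(\varphi+u):=G(u)\Phi(u),\qquad\Phi(u):=e^{\mathrm d\Gamma(S(u))}\Phi_0 .$$
Since $\|\Phi(u)\|=1$ and $G$ is real, the kinetic energy has no cross term. Moreover $\|\partial_a\Phi(u)\|\le\|S(e_a)\|_1\lesssim\delta^{-1}$, where $e_a$ is the $a$-th unit vector. Lemma 2.1 therefore gives
$$E\le\mathcal F(\varphi)+\hbar\mathcal Z_\delta(\varphi)+CV\big(\hbar\sqrt\kappa+\delta^{-2}\hbar^{3/2}\kappa^{-3/4}+\delta^{-2}\hbar^2\big).\tag{5.1}$$
The error is $\lesssim\hbar^{49/48}V$, as required. Since $\mathcal Z_\delta\lesssim V$, we also obtain $E\le\mathcal F_{\min}+C\hbar V$.

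For the lower bound, let $\Psi$ be a normalized Schwartz function with $\langle\Psi,\mathbb H\Psi\rangle\le E+\hbar V$. Regard $\varphi$ as a random field with density $\|\Psi(\varphi)\|^2$, and put $\mathcal T:=\hbar^2\|\Omega\nabla\Psi\|^2$. Then
$$\langle\Psi,\mathbb H\Psi\rangle\ge\mathcal T+\mathbb E\,\mathcal F(\varphi).\tag{5.2}$$
Thus $\varphi$ has low energy and $\mathcal T\lesssim\hbar V$. As before, let $\varphi':=\varphi+\sigma\xi$.

**Proposition 5.1.** *There is a random vector $u$ with $\mathbb E|u|^2\lesssim\hbar^{15/16}V$ such that, for $0\le t\le2$,*
$$\mathbb E\,\mathcal F(\varphi'+tu)\le\mathbb E\,\mathcal F(\varphi)+t^2\mathcal T-t\hbar\,\mathbb E\,\mathcal Z_\delta(\varphi)+C\hbar^{49/48}V .$$

*Proof.* With $H=H_\delta(\varphi)\le1$, define
$$J:=\chi(H/\kappa),\qquad N:=\Omega JHJ\Omega\ge0,\qquad A(\varphi):=J\Omega(N+\kappa)^{-1/2}\Omega .$$
We claim that
$$\|A\|\lesssim\kappa^{-1/2},\qquad A^TH_+A\le\Omega^2,\qquad\operatorname{Tr}HA\ge\mathcal Z_\delta(\varphi)-C\sqrt\kappa\,V,\tag{5.3}$$
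$$\|A(\varphi)-A(\varphi')\|\lesssim\kappa^{-2}\delta^{-2}\sigma .\tag{5.4}$$
The first bound is clear, and the second follows from $A^TH_+A=\Omega N(N+\kappa)^{-1}\Omega$. For the third we use $HJ\ge JHJ$, which gives
$$\operatorname{Tr}HA\ge\operatorname{Tr}N(N+\kappa)^{-1/2}\ge\|JH_+^{1/2}\Omega\|_1-\sqrt\kappa\,|I|,$$
together with $\|(1-J)H_+^{1/2}\|\le\sqrt{2\kappa}$.

For (5.4), apply Lemma A.1 to the functions $\chi(s/\kappa)$ and $s\chi(s/\kappa)^2(1-\chi(s))$. It shows that $J$ and $JHJ$ are Lipschitz functions of $H$ in operator norm, with constants $\lesssim\kappa^{-3/2}$ and $\lesssim\kappa^{-1/2}$. The map $N\mapsto(N+\kappa)^{-1/2}$ has Lipschitz constant at most $\kappa^{-3/2}$. Hence (5.4) follows from Lemma 2.2.

The density of $\varphi'$ is $\nu=\|\Psi\|^2*p_\sigma$, where $p_\sigma$ is the density of $\sigma\xi$. Differentiating the second factor gives $\nabla\log\nu(\varphi')=-\sigma^{-1}\mathbb E[\zeta\,|\,\varphi']$. Differentiating the first factor and using the Cauchy–Schwarz inequality gives $|\Omega\nabla\nu|^2\le4\nu\,(\|\Omega\nabla\Psi\|^2*p_\sigma)$. Consequently
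$$\frac{\hbar^2}{4\sigma^2}\,\mathbb E\,\big|\Omega\,\mathbb E[\zeta\,|\,\varphi']\big|^2\le\mathcal T .\tag{5.5}$$

We now define
$$u:=-\frac\hbar{2\sigma}\,\mathbb E\big[A(\varphi)\zeta\,\big|\,\varphi'\big].$$
By Jensen's inequality, $(\mathbb E|u_a|^4)^{1/2}\lesssim\hbar^2\sigma^{-2}\kappa^{-1}=\hbar^{15/16}$. We apply Lemma 2.1 at the point $\varphi'$ with displacement $tu$, and estimate the four resulting terms.

By (2.4), the constant term satisfies $\mathbb E\,\mathcal F(\varphi')\le\mathbb E\,\mathcal F(\varphi)+C\sigma^2V$. The cubic term is $\lesssim\delta^{-2}\hbar^{45/32}V=\hbar^{103/96}V$.

For the linear term, Proposition 4.1 and (5.3) give
$$2\,\mathbb E[f(\varphi')\cdot u]=-\frac\hbar\sigma\,\mathbb E\big[A(\varphi)\zeta\cdot f(\varphi')\big]\le-\hbar\,\mathbb E\,\mathcal Z_\delta(\varphi)+C\hbar\big(\sqrt\kappa+\kappa^{-1/2}\hbar^{1/24}\big)V .$$

For the quadratic term, write $u=-\frac\hbar{2\sigma}A(\varphi')\,\mathbb E[\zeta\,|\,\varphi']+u'$. By (5.4), $\mathbb E|u'|^2\lesssim\hbar^2\kappa^{-4}\delta^{-4}V=\hbar^{7/6}V$. Using (5.3) at the point $\varphi'$, and then (5.5), we get
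$$\mathbb E\langle u,H_\delta(\varphi')u\rangle\le\mathbb E\langle u,H_\delta(\varphi')_+u\rangle\le\big(\sqrt{\mathcal T}+C\hbar^{7/12}\sqrt V\big)^2\le\mathcal T+C\hbar^{13/12}V .$$
All the errors are $\lesssim\hbar^{49/48}V$. $\square$

By Lemma 2.2,
$$\mathbb E\,|\mathcal Z_\delta(\varphi'+tu)-\mathcal Z_\delta(\varphi)|\lesssim\delta^{-1}\hbar^{15/64}V\le\hbar^{1/48}V .$$
Evaluating $\mathcal F+\hbar\mathcal Z_\delta$ at $\varphi'+tu$ therefore yields
$$\min(\mathcal F+\hbar\mathcal Z_\delta)\le\mathbb E\,\mathcal F(\varphi)+t^2\mathcal T+(1-t)\hbar\,\mathbb E\,\mathcal Z_\delta(\varphi)+C\hbar^{49/48}V .\tag{5.6}$$
With $t=1$ and (5.2), this is the lower bound in Theorem 1.3. $\square$

We record two further consequences. Proposition 5.1 with $t=1$ gives
$$\langle\Psi,\mathbb H\Psi\rangle\ge\mathcal F_{\min}+\hbar\,\mathbb E\,\mathcal Z_\delta(\varphi)-C\hbar^{49/48}V .\tag{5.7}$$
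If $\Psi$ is a ground state, then (5.1), (5.2) and (5.6) with $t=1\pm\hbar^{1/96}$ give the virial relation
$$\big|2\mathcal T-\hbar\,\mathbb E\,\mathcal Z_\delta(\varphi)\big|\lesssim\hbar^{97/96}V .\tag{5.8}$$

## 6. Proof of Theorem 1.2

From now on we work in the translation-invariant setting, and we extend fields on a torus periodically to $\mathbb Z^d$. A sequence of translation-invariant random fields $\varphi_j$ on tori with $L_j\to\infty$ is said to *approximate* $P$ if $\|\varphi_j\|_\infty\le b$ and their laws converge weakly to $P$. Every translation-invariant $P$ is approximated by such fields, one for each $L$: restrict to a cube of side $L$, extend periodically, and apply a uniformly distributed translation.

Consider translation-covariant families of operators $O(\varphi)$, defined for $\|\varphi\|_\infty\le b$ on $\mathbb Z^d$ and on all large tori. We call such a family *local* if it has finite range and its matrix elements are fixed polynomials in the nearby values of $\varphi$. We call it *quasi-local* if it is a limit of local families in operator norm, uniformly in $\varphi$ and in large $L$.

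**Lemma 6.1.** *Let $O$ be quasi-local. Then $P\mapsto\tau_P[O]$ is weakly continuous, and $V^{-1}\mathbb E\operatorname{Tr}O(\varphi_j)\to\tau_P[O]$ whenever $\varphi_j$ approximates $P$. For fixed $\delta$, the families $(h_\varphi)_-$, $(H_\delta)_-$ and $(\Omega(H_\delta)_+\Omega)^{1/2}$ are quasi-local. Moreover, $\mathcal F_{\min}/V\to e^{\rm Pek}$ as $L\to\infty$.*

*Proof.* The first statement is immediate for local families, and it passes to uniform limits. Quasi-local families are closed under sums and products and, by Weierstrass' theorem, under continuous functional calculus. They include $h_\varphi$ and $\Omega$.

By the norm bound in the proof of Lemma 2.2, the matrix $\operatorname{Re}\operatorname{Tr}[v_ae_r^+(h_\varphi)v_{a'}e_r^-(h_\varphi)]$ is quasi-local as well. It is norm-continuous and exponentially decaying in $r$, uniformly in $\varphi$ and $L$. Hence its integral $K_\delta$ is quasi-local.

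Approximating a minimizer of $e$ gives $\limsup\mathcal F_{\min}/V\le e^{\rm Pek}$. Conversely, by (2.3) and compactness, randomly translated minimizers of $\mathcal F$ approximate some $P$ along a subsequence of any given sequence. This gives $\liminf\mathcal F_{\min}/V\ge e^{\rm Pek}$. $\square$

We write $z_\delta(P):=\tau_P[(\Omega(H_\delta)_+\Omega)^{1/2}]$.

**Lemma 6.2.** *If $P\in\mathcal G$, then $0\le K\le1$ almost surely, and $z_\delta(P)\to z(P)$ as $\delta\to0$.*

*Proof.* Let $\varphi_j$ approximate $P$, so that $\mathbb E\,\Delta(\varphi_j)=o(V)$. Apply Lemma 2.1 with $u=t\,\mathbb 1(H_\delta<0)\,\xi$ and average over $\xi$. This gives
$$t^2\operatorname{Tr}H_\delta(\varphi_j)_-\lesssim\Delta(\varphi_j)+\delta^{-2}t^3V .$$
Letting $j\to\infty$ and then $t\to0$, we find $\tau_P[(H_\delta)_-]=0$. By translation invariance, $K_\delta\le1$ almost surely. As $\delta\to0$, the quadratic forms $K_\delta$ increase to $K$. Hence $0\le K\le1$ and $K_\delta\to K$ strongly. The last claim follows by dominated convergence. $\square$

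**Lemma 6.3.** *Let $\hbar_j\to0$ and $L_j\to\infty$, and let $\varphi_j$ be translation-invariant random fields of low energy. Along a subsequence, their laws converge weakly to some $P\in\mathcal G$, and $V^{-1}\mathbb E\,\mathcal Z_{\delta_j}(\varphi_j)\to z(P)$, where $\delta_j=\hbar_j^{1/6}$.*

*Proof.* Along a subsequence, the relaxed fields $\tilde\varphi_j$ approximate some $P$. By (2.3) and Lemma 6.1 we have $e(P)=e^{\rm Pek}$. Since $V^{-1}\mathbb E|\varphi_j-\tilde\varphi_j|^2\to0$, the laws of $\varphi_j$ converge to $P$ as well. For fixed $\delta'$, Lemmas 2.2 and 6.1 give $V^{-1}\mathbb E\,\mathcal Z_{\delta'}(\varphi_j)\to z_{\delta'}(P)$. We conclude by letting $\delta'\to0$, using Corollary 3.3 and Lemma 6.2. $\square$

*Proof of Theorem 1.2.* Let $P\in\mathcal G$. Averaging (5.1) over fields approximating $P$ gives
$$\limsup_{L\to\infty}E/V\le e^{\rm Pek}+\hbar\,z_\delta(P)+C\hbar^{49/48}.$$
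By Lemma 6.2,
$$\limsup_{\hbar\to0}\,\limsup_{L\to\infty}\ \hbar^{-1}\big(E/V-e^{\rm Pek}\big)\le\inf_{\mathcal G}z .$$

For the converse, choose $\hbar_j\to0$ and $L_j\to\infty$ along which $\hbar^{-1}(E/V-e^{\rm Pek})$ converges to the corresponding iterated $\liminf$. We take $L_j$ so large that $|\mathcal F_{\min}/V-e^{\rm Pek}|\le\hbar_j^2$. Let $\Psi_j$ have energy at most $E+\hbar_j^2V$. A uniformly random translation of the field in $\Psi_j$ changes neither $\mathcal F$ nor $\mathcal Z_\delta$. By (5.7) and Lemma 6.3, the $\liminf$ is therefore at least $z(P)$ for some $P\in\mathcal G$. This $P$ minimizes $z$, and the theorem follows. $\square$

*Proof of Corollary 1.5.* We adapt the proof of the positive density Lieb–Thirring inequality in [10]. Let $\varphi_0$ be the constant field $-g\rho_0/2$, so that $h_{\varphi_0}=\varepsilon$. For $\|\varphi\|_\infty\le b$, put $u:=\varphi-\varphi_0$ and $Q:=\gamma_\varphi-\gamma_{\varphi_0}$. By (4.3),
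$$\mathcal F(\varphi)-\mathcal F(\varphi_0)=|u|^2+\operatorname{Tr}|\varepsilon|Q^2+g\operatorname{Tr}uQ+o(V),$$
uniformly in $\varphi$. We split $Q$ into blocks with respect to $\gamma_{\varphi_0}$.

For any $s>0$, the Cauchy–Schwarz inequality with weights $|\varepsilon(p)|+|\varepsilon(p')|+s$ bounds the contribution of the off-diagonal blocks to $|\operatorname{Tr}uQ|$ by
$$2\big(\sup\Xi+o(1)\big)^{1/2}\,|u|\,\big(\operatorname{Tr}|\varepsilon|Q^2+snV\big)^{1/2}.$$
Here we used that, for fixed $s$, the Riemann sums for the regularized Lindhard function converge uniformly in $k$.

For the diagonal blocks we use Rumin's argument [22]. Let $0\le Q'\le1$ be the absolute value of one of them. Let $\pi$ be its density, and let $\pi^t$ be the density of $\mathbb 1(|\varepsilon|>t)Q'\mathbb 1(|\varepsilon|>t)$. The triangle inequality gives $\sqrt{\pi(x)}\le\sqrt{\pi^t(x)}+\sqrt{Ct+o(1)}$, and hence
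$$\operatorname{Tr}|\varepsilon|Q^2\ge\operatorname{Tr}|\varepsilon|Q'=\sum_x\int_0^\infty\pi^t(x)\,\mathrm dt\ge c\sum_x\pi(x)^2-o(V).$$

Since $s$ was arbitrary, $|\operatorname{Tr}uQ|\le C|u|(\operatorname{Tr}|\varepsilon|Q^2)^{1/2}+o(V)$, with $C$ independent of $g$. For small $g$ we conclude that $\mathcal F(\varphi)-\mathcal F(\varphi_0)\ge\frac12|u|^2-o(V)$. By Lemma 6.1, $\mathcal G$ consists of the point mass at $\varphi_0$. Finally, $K(\varphi_0)$ is the convolution with symbol $g^2\Xi$. $\square$

Let us verify the hypotheses for $\varepsilon(p)=\sum_i(2-2\cos p_i)-\mu$ with $d\ge3$ and small $\mu>0$. A uniformly convex function $F$ on a bounded convex set of dimension at least two satisfies $|\{|F|\le t\}|\le Ct$, as one sees in polar coordinates around its minimum. This gives the second hypothesis.

For the first, only small $p$ and $p+k$ need to be considered. In the variables $y_i=\sin(p_i+k_i/2)$, the difference $\ell:=\varepsilon(p+k)-\varepsilon(p)$ is linear and the sum $F:=\varepsilon(p+k)+\varepsilon(p)$ is uniformly convex. The domain of integration is $\{|F|<\ell\}$. Its intersection with a hyperplane on which $\ell$ is constant has measure at most $C\ell$, so $\Xi$ is bounded.

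## 7. The Phonon Density of States

In this section we prove Theorem 1.4. Since $\Omega=1$, the operator $\mathbb H$ has compact resolvent and its eigenfunctions are Schwartz functions. We pass to the subsequence given by Lemma 6.3, with limit $P$, and drop the index $j$.

The last statement of the theorem follows at once. Choose $L_0(\hbar)$ so large that, for $L\ge L_0(\hbar)$, both $|\mathcal F_{\min}/V-e^{\rm Pek}|\le\hbar^2$ and $E/V\le\limsup_{L}E/V+\hbar^2$. Then (5.7), Lemma 6.3 and Theorem 1.2 give $z(P)\le\min_{\mathcal G}z$.

Let $\mathcal C$ be the set of real functions of finitely many $\varphi_a$ that are bounded together with all their derivatives. For $\theta\in\mathcal C$, and also for $\theta=\varphi_a$, the eigenvalue equation gives
$$\mathbb W\theta\Psi=-\hbar\nabla\theta\cdot\nabla\Psi-\tfrac\hbar2(\nabla^2\theta)\Psi,\qquad\langle\theta\Psi,\mathbb W\theta\Psi\rangle=\tfrac\hbar2\,\mathbb E|\nabla\theta|^2.\tag{7.1}$$
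It also gives $\langle\partial_a\Psi,(\mathbb H-E)\partial_a\Psi\rangle=1$. The next lemma shows that functions in $\mathcal C$ are almost conserved.

**Lemma 7.1.** *We have $-\hbar\partial_a^2\le4\mathbb W+2$. If $\theta\in\mathcal C$ and $\psi$ is continuous on $[0,\infty)$ and vanishes at infinity, then $\|[\theta,\psi(\mathbb W)]\|\to0$.*

*Proof.* Let $\Psi'$ be a ground state of $\mathbb H':=\mathbb H+\frac12\hbar^2\partial_a^2$, with energy $E'$. Then $(\mathbb H'-E')\varphi_a\Psi'=-\hbar^2\partial_a\Psi'$. The quadratic form of $\mathbb H'-E'$ takes the values $\hbar^2/2$ on $\varphi_a\Psi'$ and $1$ on $\partial_a\Psi'$. The Cauchy–Schwarz inequality for this form yields $\hbar^2\|\partial_a\Psi'\|^2\le\hbar$. Hence $E\le E'+\hbar$, and
$$-\tfrac12\hbar^2\partial_a^2\le\mathbb H-E'\le\mathbb H-E+\hbar .$$
This is the first claim. Since $[\mathbb W,\theta]=-\hbar\nabla\theta\cdot\nabla-\frac\hbar2\nabla^2\theta$, it implies $\|[\theta,(\mathbb W+1)^{-1}]\|=O(\sqrt\hbar)$. The second claim follows from the Stone–Weierstrass theorem. $\square$

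**Lemma 7.2.** *Let $X$ be a finitely supported matrix on $\ell^2(\mathbb Z^d;\mathbb C^n)$, and let $\theta\in\mathcal C$ or $\theta\in\varphi_a\mathcal C$. Then*
$$\langle\Psi,\theta\,\mathrm d\Gamma(X)\Psi\rangle\to\int\theta\,\operatorname{Tr}[\gamma_\varphi X]\,\mathrm dP .$$

*Proof.* Since $\mathbb E\varphi_a^2$ is bounded, a truncation reduces the claim to $\theta\in\mathcal C$. Let $\gamma^\Psi(\varphi)$ be the one-particle density matrix of $\Psi(\varphi)/\|\Psi(\varphi)\|$, and put $Q:=\gamma^\Psi(\varphi)-\gamma_\varphi$. Since $0\le\gamma^\Psi\le1$, we have $Q^2\le\gamma_\varphi^\perp Q\gamma_\varphi^\perp-\gamma_\varphi Q\gamma_\varphi$. Therefore
$$\|Q\|_2^2\le\operatorname{Tr}\Pi_t+t^{-1}\operatorname{Tr}h_\varphi Q,\qquad\mathbb E\operatorname{Tr}h_\varphi Q\le E-\mathcal F_{\min}\lesssim\hbar V .$$
Let $\psi_t$ be equal to $1$ on $(-\infty,-t]$, equal to $0$ on $[0,\infty)$, and linear in between. Then
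$$\|\gamma_\varphi-\psi_t(h_\varphi)\|_2^2\le\operatorname{Tr}\Pi_t,\qquad\|\psi_t(h_\varphi)-\psi_t(h_{\tilde\varphi})\|_2\lesssim t^{-1}|\varphi-\tilde\varphi| .$$
By Lemma 3.1, (2.3) and translation invariance, we obtain for every site $x$
$$\limsup\ \mathbb E\,\big\|\mathbb 1_x\big(\gamma^\Psi(\varphi)-\psi_t(h_{\tilde\varphi})\big)\big\|_2^2\lesssim t .$$
The family $\psi_t(h_\varphi)$ is quasi-local, and $\tilde\varphi$ approximates $P$. All limit points of $\langle\Psi,\theta\,\mathrm d\Gamma(X)\Psi\rangle$ are thus within $O(\sqrt t)$ of $\int\theta\operatorname{Tr}[\psi_t(h_\varphi)X]\,\mathrm dP$. Finally, $\psi_t(h_\varphi)\to\gamma_\varphi$ strongly as $t\to0$. $\square$

Put $p(w):=\sqrt{2\hbar}\,w\cdot\nabla\Psi$ and $p_a:=p(e_a)$. By Lemma 7.1, $\|p_a\|\le2$. For fixed $y>0$ we introduce the seminorm
$$\|x\|_y^2:=\big\langle x,\mathbb W(\mathbb W^2+y^2)^{-1}x\big\rangle\le(2y)^{-1}\|x\|^2 .$$
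By the spectral theorem and the Cauchy–Schwarz inequality,
$$\|\mathbb Wx'+x\|_y^2\le\langle x',\mathbb Wx'\rangle+y^{-2}\langle x,\mathbb Wx\rangle .\tag{7.2}$$
If $\theta_l\in\mathcal C$ are finitely many functions with $\sum_l\theta_l^2=1$, then Lemma 7.1 gives, for bounded $x$,
$$\|x\|_y^2=\sum_l\|\theta_lx\|_y^2+o(1).\tag{7.3}$$

**Lemma 7.3.** *Let $\theta\in\mathcal C$, let $w$ be a finitely supported real vector, and let $S$ be a finitely supported anti-Hermitian matrix. Then*
$$\limsup\|\theta p_a\|_y^2\le\int\theta^2\Big(|e_a-w|^2+y^{-2}q_\varphi(w,S)\Big)\mathrm dP .$$

*Proof.* Put $w':=e_a-w$. For $\lambda\ge1$, let $\theta_1:=\theta\cos(\lambda w'\cdot\varphi)$ and $\theta_2:=\theta\sin(\lambda w'\cdot\varphi)$. By (7.3) it suffices to estimate $\sum_k\|\theta_kp_a\|_y^2$. We do this by applying (7.2) to the splitting $p_a=p(w')+p(w)$.

The functions $G_1:=\theta_2/\lambda$ and $G_2:=-\theta_1/\lambda$ satisfy $\nabla G_k=\theta_kw'+O(\lambda^{-1})$. For $x_k':=-\sqrt{2/\hbar}\,G_k\Psi$, (7.1) gives
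$$\mathbb Wx_k'=\theta_kp(w')+O(\lambda^{-1})+o(1),\qquad\langle x_k',\mathbb Wx_k'\rangle=|w'|^2\,\mathbb E\theta_k^2+O(\lambda^{-1}).$$

Next let $\mathbb A:=w\cdot\nabla-\mathrm d\Gamma(S)$ and $x_k:=\sqrt{2\hbar}\,\theta_k\mathbb A\Psi=\theta_kp(w)+o(1)$. We compute
$$\mathbb Y:=[\mathbb H,\mathbb A]=-2w\cdot\varphi-\mathrm d\Gamma\big(v(w)+[h_\varphi,S]\big),$$
$$\tfrac12[\mathbb Y,\mathbb A]=|w|^2+\mathrm d\Gamma\Big([v(w),S]+\tfrac12[[h_\varphi,S],S]\Big).$$
The IMS formula and $(\mathbb H-E)\mathbb A\Psi=\mathbb Y\Psi$ give
$$\langle x_k,\mathbb Wx_k\rangle=\tfrac12\langle\Psi,\theta_k^2[\mathbb Y,\mathbb A]\Psi\rangle-\tfrac12\langle\Psi,(w\cdot\nabla\theta_k^2)\,\mathbb Y\Psi\rangle+\hbar^2\big\||\nabla\theta_k|\mathbb A\Psi\big\|^2 .$$
Since $\|\mathbb A\Psi\|=O(\hbar^{-1/2})$, the last term is $O(\hbar)$. So is the second, because for $\vartheta\in\mathcal C$ we have $\langle\Psi,\vartheta\,\mathbb Y\Psi\rangle=\langle(\mathbb H-E)\vartheta\Psi,\mathbb A\Psi\rangle$, and $\|(\mathbb H-E)\vartheta\Psi\|=O(\hbar^{3/2})$ by (7.1). By Lemma 7.2, the first term converges to $\int\theta_k^2\,q_\varphi(w,S)\,\mathrm dP$.

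We insert these estimates into (7.2), sum over $k$, and finally let $\lambda\to\infty$. $\square$

*Proof of Theorem 1.4.* Let $W:=\sqrt{H^{\rm Pek}}$. The first statement of Lemma 2.1 also holds on $\mathbb Z^d$, with spectral integrals in place of sums. For finitely supported $w$ the matrix $S(w)$ is trace class, and $q_\varphi(w,\cdot)$ is continuous in trace norm. Letting $\delta\to0$, we find for $P$-almost every $\varphi$ that
$$\inf_{w,S}\Big\{|e_a-w|^2+\frac{q_\varphi(w,S)}{y^2}\Big\}\le\inf_w\Big\{|e_a-w|^2+\frac{|Ww|^2}{y^2}\Big\}=\Big(\frac{W^2}{W^2+y^2}\Big)_{aa}.$$
The infimum on the left may be restricted to a fixed countable set of finitely supported pairs $(w,S)$.

Given $\epsilon>0$, there are therefore finitely many pairs $(w_l,S_l)$ whose pointwise minimum has $P$-expectation at most that of the right side plus $\epsilon$. Partition $\mathcal X$ according to which pair is minimal. Approximate the indicator functions of this partition in $L^1(P)$ by functions $\theta_l^2$, with $\theta_l\in\mathcal C$ and $\sum_l\theta_l^2=1$. Then (7.3) and Lemma 7.3 give
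$$\limsup\sum_{i=1}^m\|p_{(0,i)}\|_y^2\le\tau_P\Big[\frac{W^2}{W^2+y^2}\Big].\tag{7.4}$$

By (7.1), $\int s\psi(s)\,\mathrm d\mu_\Psi(s)=\sum_i\langle p_{(0,i)},\psi(\mathbb W)p_{(0,i)}\rangle$. The mass and the second moment of $\mu_\Psi$ both equal $m$. Its first moment is $2\mathcal T/(\hbar V)$, which converges to $\tau_P[W]$ by (5.8) and Lemma 6.3. Every weak limit point $\mu$ thus has mass $m$ and first moment $\tau_P[W]$. By (7.4) it satisfies
$$\int\frac{s^2}{s^2+y^2}\,\mathrm d\mu(s)\le\tau_P\Big[\frac{W^2}{W^2+y^2}\Big]\qquad\text{for all }y>0 .$$
The integrals of the two sides over $y\in(0,\infty)$ are both equal to $\frac\pi2\tau_P[W]$. By continuity, equality holds for every $y$. The uniqueness of the Stieltjes transform now shows that $\int\psi\,\mathrm d\mu=\tau_P[\psi(W)]$ for all bounded continuous $\psi$. $\square$

## Appendix A. Two Matrix Inequalities

**Lemma A.1.** *If $\psi\in C^1(\mathbb R)$ and $\psi'\in H^1(\mathbb R)$, then for Hermitian matrices $X,Y$ and $1\le p\le\infty$,*
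$$\|\psi(X)-\psi(Y)\|_p\lesssim\|\psi'\|_{H^1}\|X-Y\|_p .$$

*Proof.* Write $\psi(s)-\psi(0)=(2\pi)^{-1/2}\int\widehat{\psi'}(k)\,\frac{e^{iks}-1}{ik}\,\mathrm dk$. Duhamel's formula gives $\|e^{ikX}-e^{ikY}\|_p\le|k|\,\|X-Y\|_p$, and $\|\widehat{\psi'}\|_1\lesssim\|\psi'\|_{H^1}$. $\square$

**Lemma A.2.** *For matrices $K,K'\ge0$ on $\mathbb R^I$,*
$$\Big|\|(1-K)_+^{1/2}\Omega\|_1-\|(1-K')_+^{1/2}\Omega\|_1\Big|\lesssim V^{3/4}\min\big\{\|K-K'\|_2^2,\ \|K-K'\|_1\big\}^{1/4}.$$

*Proof.* Put $X:=(1+K)^{-1}$ and $X':=(1+K')^{-1}$. Then $(1-K)_+^{1/2}=\psi(X)$ with $\psi(s):=(2-1/s)_+^{1/2}$, and $|\psi(s)-\psi(s')|^2\le4|s-s'|$ on $(0,1]$. Let $(s_i,\phi_i)$ and $(s_j',\phi_j')$ be the eigenvalues and eigenvectors of $X$ and $X'$. By the Cauchy–Schwarz inequality,
$$\|\psi(X)-\psi(X')\|_2^2=\sum_{i,j}|\psi(s_i)-\psi(s_j')|^2\,|\langle\phi_i,\phi_j'\rangle|^2\le4\sqrt{|I|}\,\|X-X'\|_2 .$$
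The left side of the claim is at most $R\sqrt{|I|}\,\|\psi(X)-\psi(X')\|_2$, and hence $\lesssim V^{3/4}\|X-X'\|_2^{1/2}$. We conclude using $\|X-X'\|\le1$ and $\|X-X'\|_p\le\|K-K'\|_p$. $\square$
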